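\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\poly}{\mathrm{poly}}

\title{A Short Proof of Optimal Parallel Basis Finding in Graphic Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of finding a spanning forest of a hidden $m$-edge graph through parallel independence queries. Answering a question of Karp, Upfal, and Wigderson, Khanna, Putterman, and Song (2025) proved that $O(\log m)$ rounds of $\poly(m)$ queries suffice deterministically. Their algorithm isolates and lists all nearly shortest cycles.
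\medskip

We give a self-contained proof of their theorem, about a page long, in which no cycle is counted, isolated, or listed. The algorithm queries the prefixes of some fixed sets and deletes, from each set, the first edge that creates a dependence. The analysis follows a \emph{shortest path} in place of a short cycle, and shows that each round doubles a lower bound on the girth.
\medskip

The simpler argument also gives more. Its query sets can be built explicitly, which yields a \emph{uniform} deterministic algorithm with $O(\log m)$ rounds, improving on $O(\log m\log\log m)$. With $m^d$ queries per round it needs only $O(1+\log m/\log d)$ rounds, and we give a short proof of a matching lower bound.
\end{abstract}

\tableofcontents

\section{Introduction}

How much adaptivity does a search problem require? Karp, Upfal, and Wigderson~\cite{KUW85,KUW88} made matroids a test case for this question. A matroid on the ground set $[m]=\{1,\dots,m\}$ is a nonempty family of \emph{independent} sets that is closed under taking subsets, and in which any independent set can be extended by some element of any larger one. The goal is to find a \emph{basis}, that is, a maximal independent set. The algorithm works in rounds. In each round it submits a batch of sets to an \emph{independence oracle} and learns which of them are independent.

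With $\poly(m)$ queries per round, general matroids require $\widetilde\Omega(m^{1/3})$ rounds~\cite{KUW88}, so fast algorithms must exploit structure. In a \emph{graphic} matroid, the elements label the edges of a graph that the algorithm cannot see, the independent sets are the forests, and the bases are the spanning forests. Here Karp, Upfal, and Wigderson achieved $O(\log m)$ rounds with $m^{O(\log m)}$ queries. Forty years later, Khanna, Putterman, and Song~\cite{KPS25} brought the number of queries down to a polynomial, and showed that $\Omega(\log m)$ rounds are then necessary. The purpose of this paper is to give a simpler proof of their main theorem.

\subsection{Our Contributions}

\paragraph{Graphic Matroids.}
We prove the main theorem of~\cite{KPS25} in the following form.

\begin{theorem}\label{thm:main}
A spanning forest of any graphic matroid on $m$ elements can be found deterministically in $1+\lfloor\log_2 m\rfloor$ rounds, each consisting of at most $64m^{12}$ non-adaptive independence queries.
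\end{theorem}

The whole proof is in Section~\ref{sec:main}, and it uses no outside result. If the edges are numbered by increasing weight, the output is a minimum weight spanning forest. As in~\cite{KPS25}, the query sets come from an existence argument, so this algorithm is non-uniform. Putterman, Vadhan, and Zaripov~\cite{PVZ26} gave a uniform algorithm with $O(\log m\log\log m)$ rounds. Our proof asks so little of the query sets that standard tools construct them, with no loss in rounds.

\begin{theorem}\label{thm:uniform}
There is a uniform, deterministic, polynomial-time algorithm that finds a spanning forest of any graphic matroid on $m$ elements in $1+\lfloor\log_2 m\rfloor$ rounds of $\poly(m)$ independence queries.
\end{theorem}

Changing one constant in the proof trades queries for rounds. The tradeoff is tight, and for constant $d$ its lower half is the lower bound of~\cite{KPS25}.

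\begin{theorem}\label{thm:tradeoff}
Let $m$ be sufficiently large and let $18\le d\le m^{1/100}$ be an integer. With $m^d$ queries per round, a spanning forest can be found deterministically in $O(\log m/\log d)$ rounds. Every randomized algorithm with this budget and success probability at least $2/3$ takes $\Omega(\log m/\log d)$ rounds in expectation on some input.
\end{theorem}

\paragraph{Beyond Graphic Matroids.}
A \emph{circuit} is a minimal dependent set. Following~\cite{KPS25}, a matroid on $m$ elements has a \emph{smooth circuit counting bound} with constant $c$ if the following holds for all positive integers $\alpha$ and $\ell$: every restriction whose smallest circuit has size $\ell$ has at most $m^{c\alpha}$ circuits of size at most $\alpha\ell$. Our algorithm also recovers the extension in~\cite{KPS25} to such matroids, stated there for randomized algorithms.

\begin{theorem}\label{thm:binary}
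Fix a positive integer $c$. A basis of any binary matroid that has a smooth circuit counting bound with constant $c$ can be found deterministically (non-uniformly) in $O(\log m)$ rounds of $\poly(m)$ queries.
\end{theorem}

The hypothesis holds for cographic matroids~\cite{Kar93}. Chandrasekaran, Chekuri, and Zhu~\cite{CCZ26} recently proved it for all regular matroids; see also Streit~\cite{Str26}.

\subsection{Technical Overview}

\subsubsection{Prior Work}

\paragraph{Isolating Cycles.}
The algorithm of~\cite{KPS25} deletes edges so that the girth $g$ grows by a factor of $1.01$ per round. It finds each cycle $C$ of length at most $1.01g$ as the only cycle of some sample of the edges. The proof that such a sample exists combines Subramanian's bound on the number of cycles of each length~\cite{Sub95}, a bound on their overlap with $C$, and a union bound over all length scales. A subroutine then recognizes the samples that have exactly one cycle and extracts that cycle. Finally, the largest edge of every listed cycle is deleted.

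\paragraph{Paths as Witnesses.}
Putterman, Vadhan, and Zaripov~\cite{PVZ26} observed that a sample of a high-girth graph can be proved acyclic by a union bound over polynomially many short paths; Yablon~\cite{Yab26} gives a weighted version. They then add an argument for the unique survival of a cycle. Chandrasekaran, Chekuri, and Zhu~\cite{CCZ26} describe the argument closest to ours. They keep a target cycle $C$, destroy the paths of length about $g/4$ that avoid its edges, and bound the cyclomatic number of what remains. For basis finding they invoke the framework of~\cite{KPS25}.

The simplest proof of Theorem~\ref{thm:main}, up to constants, that we can assemble from these works inserts the path witnesses into~\cite{KPS25}. This removes the counting bound. One must still isolate each target cycle, test for uniqueness, and extract the cycle. One must also weigh its length against the girth: already a cycle of length $2g-2$ can have a chord, and destroying long paths does not remove a chord.

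\subsubsection{Our Proof for Graphic Matroids}

To delete an edge $e$, we only need to know that smaller edges connect its ends. Any \emph{forest} of smaller edges that connects them reveals this to the oracle. So we look only at the edges smaller than $e$, and among them we keep a \emph{shortest path} $P$ between the ends of $e$.

This choice disposes of the chords. A detour from $P$ is at least as long as the part of $P$ that it bypasses, and the two together contain a cycle. Hence every detour has length at least $g/2$, however long $P$ is. Destroying the paths of length $g/2$ off $P$ therefore leaves a forest. The overlap or cyclomatic number estimate, the uniqueness test, and the list of cycles all disappear. The algorithm removes every short cycle without identifying any of them.

The other ingredients are borrowed. Raising the girth by deleting largest edges of cycles is the plan of~\cite{KPS25}, as is fixing the samples by a union bound in the style of Adleman~\cite{Adl78}. Prefix queries go back to~\cite{KUW88}. The path witnesses are from~\cite{PVZ26,CCZ26}. Sampling so that a shortest path survives is also familiar from work on replacement paths~\cite{WY13}.

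\subsection{Organization}

Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and a reader interested only in that theorem can stop there. Sections~\ref{sec:explicit}, \ref{sec:tradeoff}, and~\ref{sec:binary} prove Theorems~\ref{thm:uniform}, \ref{thm:tradeoff}, and~\ref{thm:binary}, respectively.

\section{Deterministic Algorithm for Graphic Matroids}\label{sec:main}

The hidden graph $G$ has edge set $[m]$ and may have loops and parallel edges. We identify subgraphs with their edge sets. The \emph{girth} is the length of a shortest cycle, and is infinite for a forest. A \emph{$k$-path} is a simple path with $k\ge1$ edges.

\subsection{Paths in Graphs of Large Girth}

\begin{lemma}\label{lem:paths}
Let $H$ be a graph with at most $m$ edges and girth at least $2k$.
\begin{enumerate}
\item $H$ has at most $m^2$ $k$-paths.
\item If $P$ is a shortest path between two vertices of $H$, then every cycle of $H$ contains a $k$-path with no edge in $P$.
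\end{enumerate}
\end{lemma}

\begin{proof}
Two $k$-paths with the same first and last edges have fewer than $2k$ edges in their union. The union is thus a forest, so the paths coincide. This proves the first item.

The second item is clear for a cycle with no edge in $P$. For any other cycle, let $Q$ be a maximal arc of it with no edge in $P$. The ends of $Q$ are distinct vertices of $P$; let $P'$ be the part of $P$ between them. Then $Q\cup P'$ contains a cycle, and $|P'|\le|Q|$ because $P$ is shortest. Hence $2k\le|Q|+|P'|\le2|Q|$.
\end{proof}

\subsection{Query Sets}

\begin{definition}\label{def:sep}
A family $\cS$ of subsets of $[m]$ is \emph{$k$-separating} if, for every $A\subseteq[m]$ with $|A|\le4k$ and every collection $\cQ$ of at most $m^2$ $k$-element subsets of $[m]\setminus A$, some $S\in\cS$ contains $A$ and contains no member of $\cQ$.
\end{definition}

\begin{lemma}\label{lem:sep}
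For every $k\ge1$ there is a $k$-separating family $\cS_k$ of at most $64m^{11}$ sets.
\end{lemma}

\begin{proof}
Fix $(A,\cQ)$, and put each element in $S$ independently with probability $p$, where $p^k=1/(2m^2)$. Then $S$ contains $A$ with probability at least $p^{4k}=1/(16m^8)$. Independently, it contains no member of $\cQ$ with probability at least $1-m^2p^k=1/2$. So $64m^{11}$ independent samples all fail for $(A,\cQ)$ with probability at most $\exp(-2m^3)$. There are at most $(2^m)^{m^2+1}\le2^{2m^3}$ pairs $(A,\cQ)$, so some outcome works for all of them.
\end{proof}

\subsection{Spanning Forest Computation}

The \emph{prefixes} of a set $X\subseteq[m]$ are the sets $X\cap[e]$ for $e\in X$.

\medskip
\begin{algorithm}[H]
\caption{PrefixDeletion}\label{alg:main}
Query every single edge, and let $E$ be the set of edges that are not loops.\\
\For{$k=1,2,4,\dots$ while $2k\le m$}{
In one round, query all prefixes of $S\cap E$ for all $S\in\cS_k$.\\
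For each $S$ with a dependent prefix, mark the largest edge of the first such prefix.\\
Delete all marked edges from $E$.
}
\Return{$E$.}
\end{algorithm}
\medskip

\begin{claim}\label{clm:double}
If $E$ has girth at least $2k$ before iteration $k$, then it has girth at least $4k$ afterwards.
\end{claim}

\begin{proof}
Let $e$ be the largest edge of a cycle in $E$ of length less than $4k$. We show that $e$ is marked. Let $H=E\cap[e-1]$, and let $P$ be a shortest path in $H$ between the ends of $e$. The rest of the cycle is such a connecting path, so $A=P\cup\{e\}$ has fewer than $4k$ edges. Let $\cQ$ consist of the $k$-paths of $H$ with no edge in $P$.

By the first item of Lemma~\ref{lem:paths}, $|\cQ|\le m^2$, so some $S\in\cS_k$ contains $A$ and no member of $\cQ$. By the second item, $S\cap H$ is a forest. Thus the prefixes of $S\cap E$ that end before $e$ are independent, while the prefix ending at $e$ contains the cycle $A$.
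\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm~\ref{alg:main} takes $1+\lfloor\log_2m\rfloor$ rounds of at most $m\cdot64m^{11}$ queries. The girth is at least $2$ after the first round, so by Claim~\ref{clm:double} it exceeds $m$ at the end. The output is therefore a forest. Every deleted edge is the largest edge of a cycle of $G$, so its ends are connected by smaller edges. By induction on $e$, the output connects the ends of every edge $e\in[m]$. Hence it is a spanning forest.
\end{proof}

Kruskal's algorithm, run in the order $1,\dots,m$, also rejects every edge that we delete. The two algorithms thus return the same forest, which justifies the remark on minimum weight after Theorem~\ref{thm:main}.

\section{Explicit Derandomization for Graphic Matroids}\label{sec:explicit}

To make Algorithm~\ref{alg:main} uniform we only have to construct $\cS_k$. We combine pairwise independence with expander walks, a standard pairing in the design of samplers and hitting sets~\cite{BGG93,LLSZ97}. The following fact is the hitting property of expander walks~\cite{AKS87}, applied to a fixed power of the Margulis--Gabber--Galil graph~\cite{GG81}; see~\cite[Theorems 3.6 and 8.2]{HLW06}.

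\begin{fact}\label{fact:walk}
For every $\varepsilon>0$ there are constants $\Delta$ and $\rho<1$ with the following property. For every $n$, one can construct in time $\poly(n)$ a $\Delta$-regular multigraph on $n^2$ vertices in which a $t$-step random walk from a uniform vertex avoids any given set of at least $\varepsilon n^2$ vertices with probability at most $\rho^t$.
\end{fact}

\begin{lemma}\label{lem:explicit}
For every power of two $k\le m$, a $k$-separating family can be listed in deterministic time $\poly(m)$.
\end{lemma}

\begin{proof}
Let $n$ be the least power of two with $n\ge8m$. Regard $[m]$ as a subset of the field $\F_n$, and fix $W\subseteq\F_n$ of size $n/(8k)$. Each $y=(\alpha,\beta)\in\F_n^2$ defines a block
\[
B_y=\{e\in[m]:\alpha e+\beta\in W\}.
\]
Identify $\F_n^2$ with the vertices of the graph in Fact~\ref{fact:walk} for $\varepsilon=3/64$, and choose $t=O(\log m)$ with $\rho^t<1/m^2$. For every walk $y_0,\dots,y_t$ and every $J\subseteq\{0,\dots,t\}$, list the set
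\[
[m]\setminus\bigcup_{j\in J}B_{y_j}.
\]
The list has $n^2\Delta^t2^{t+1}=\poly(m)$ entries.

Fix $(A,\cQ)$ as in Definition~\ref{def:sep}. Call $y$ \emph{good} for $Q\in\cQ$ if $B_y$ meets $Q$ and misses $A$. For uniform $y$, the events $e\in B_y$ are pairwise independent and have probability $1/(8k)$. So for each $e\in Q$,
\[
\Pr\big[B_y\cap(A\cup Q)=\{e\}\big]\ge\frac1{8k}-\frac{5k}{(8k)^2}=\frac3{64k}.
\]
These $k$ events are disjoint, so at least a $3/64$ fraction of the vertices are good for $Q$. As $m^2\rho^t<1$, some walk visits a good vertex for every $Q\in\cQ$. For this walk, let $J$ index the blocks that miss $A$. The corresponding set contains $A$ and no member of $\cQ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Run Algorithm~\ref{alg:main} with the families of Lemma~\ref{lem:explicit}. Its correctness depends only on their being $k$-separating.
\end{proof}

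\section{Tradeoff and Lower Bound for Graphic Matroids}\label{sec:tradeoff}

\subsection{Fewer Rounds with More Queries}

Lemma~\ref{lem:paths} puts no limit on the length of $P$, so the girth can grow by any factor in one round.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:tradeoff}]
Let $a=\lfloor d/9\rfloor\ge2$, and replace $4k$ by $2ak$ in Definition~\ref{def:sep} and Claim~\ref{clm:double}. The proof of Lemma~\ref{lem:sep} now gives a family of at most $4m^3(2m^2)^{2a}$ sets, and the proof of the claim is unchanged. Run Algorithm~\ref{alg:main} with $k=1,a,a^2,\dots$. It takes at most $2+\log_am$ rounds, each of at most $4m^4(2m^2)^{2a}\le m^{6+6a}\le m^d$ queries.
\end{proof}

\subsection{The Lower Bound}

We use the layered cycles of~\cite{KPS25}, together with their idea, which goes back to~\cite{KUW88}, that a round reveals only one layer. We shorten the analysis by comparing the real run with a simulated one, which avoids conditioning on earlier answers.

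\begin{definition}
Set
\[
\tau=\Big\lfloor\frac{\log_2m}{16}\Big\rfloor,\qquad\gamma=32d,\qquad L=\lceil\sqrt m\,\rceil,\qquad R=\lfloor\log_\gamma m^{1/4}\rfloor.
\]
The hard instance is a disjoint union of cycles and single edges. For $i\in[R]$, \emph{layer $i$} consists of $L$ cycles of length $\tau\gamma^i$. The layers have at most $2L\tau m^{1/4}\le m/2$ edges in all, and single edges bring the total to $m$. The edges are labeled by a uniformly random permutation of $[m]$.
\end{definition}

\begin{claim}\label{clm:layer}
Fix $i<R$, the labels of layers $1,\dots,i-1$, and a set $B\subseteq[m]$. The probability that $B$ contains a cycle of a layer after $i$, but no cycle of layer $i$, is at most $m^{-d-1}$.
\end{claim}

\begin{proof}
Let $x$ be the number of unused labels outside $B$. Suppose first that $x\ge m/\gamma^i$. A given cycle of a later layer then lies in $B$ with probability at most
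\[
(1-\gamma^{-i})^{\tau\gamma^{i+1}}\le\exp(-\tau\gamma)\le m^{-2d},
\]
since $\tau\ge(\ln m)/16$ for large $m$. A union bound over at most $m$ cycles finishes this case.

Suppose now that $x<m/\gamma^i$, and reveal the labels of layer $i$ one at a time, cycle by cycle. At least $m/2$ labels are always unused, so each new label falls outside $B$ with conditional probability at most $2\gamma^{-i}$. Whatever happened before, each cycle therefore lies in $B$ with probability at least
\[
(1-2\gamma^{-i})^{\tau\gamma^i}\ge4^{-2\tau}\ge m^{-1/4},
\]
where we used $1-z\ge4^{-z}$ for $0\le z\le1/2$. The probability that none of the $L$ cycles lies in $B$ is at most $\exp(-m^{1/4})\le m^{-d-1}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:tradeoff}]
Fix the algorithm's coins. Simulate it for up to $R-1$ rounds, declaring a query in round $i$ dependent exactly when it contains a cycle of layers $1,\dots,i$. (If the answers so far fit no graph, stop and output $\emptyset$.) The queries in round $i$ of the simulation depend only on the labels of layers $1,\dots,i-1$. By Claim~\ref{clm:layer}, with probability at least $1-R/m$ all simulated answers are correct, and then the simulation agrees with the real run.

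Any output $F$ of the simulation depends only on the labels of layers $1,\dots,R-1$; condition on these. To be a spanning forest, $F$ must omit exactly $LR$ labels, one from each cycle. A fixed cycle of layer $R$ receives one of $LR$ given labels with probability at most
\[
\tau\gamma^R\cdot\frac{LR}{m/2}=O(m^{-1/4}\log^2m).
\]
So the real run returns a spanning forest in fewer than $R$ rounds with probability $o(1)$. By averaging, the same bound holds over the coins for some fixed labeling. On that input, the expected number of rounds is at least $(2/3-o(1))R=\Omega(\log m/\log d)$.
\end{proof}

\section{Generalizing to Other Matroids}\label{sec:binary}

In a binary matroid each element $e$ is a vector $v_e$ over $\F_2$, and independence means linear independence. The role of the shortest path is played by a smallest set of vectors with a given sum. Such a set contains at most half of any circuit, a fact long known for the Chinese postman problem~\cite{Kwa62}. The sum over circuit sizes below is as in~\cite{KPS25}.

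\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Assume $m\ge2$. We run Algorithm~\ref{alg:main} with different families $\cS_k$. Let $M$ be a matroid as in the theorem, let $E$ contain no circuit of size less than $2k$, and let $e$ be the largest element of a circuit in $E$ of size less than $4k$. Put $H=E\cap[e-1]$, and let $P$ be a smallest subset of $H$ whose vectors sum to $v_e$. Then $|P\cup\{e\}|<4k$. For every circuit $Z\subseteq H$, the symmetric difference $P\oplus Z$ also sums to $v_e$. Hence $|P\oplus Z|\ge|P|$, which says that $|Z\setminus P|\ge|Z|/2$.

Put each element in $S$ independently with probability $p$, where $p^k=m^{-2c-2}$, and condition on $P\cup\{e\}\subseteq S$. For $j\ge1$, at most $m^{c(j+1)}$ circuits of $H$ have size in $[2jk,2(j+1)k)$. So $S\cap H$ is dependent with probability at most
\[
\sum_{j\ge1}m^{c(j+1)}p^{jk}\le\sum_{j\ge1}m^{-2j}\le\frac13.
\]
Removing the conditioning, $S$ marks $e$ with probability at least $\frac23p^{4k}=\frac23m^{-8c-8}$. Thus $3m^{8c+10}$ independent samples all fail to mark $e$ with probability at most $\exp(-2m^2)$. There are at most $2^{m^2}\cdot2^m\cdot m\le2^{2m^2}$ triples $(M,E,e)$, so some outcome works for all of them. Take it as $\cS_k$.

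Claim~\ref{clm:double} now holds with circuits in place of cycles, so the output is independent. Every deleted element is spanned by smaller elements, so by induction the output spans $M$.
\end{proof}

\section{Conclusions}

Logarithmic-round basis finding in graphic matroids rests on two facts about graphs of large girth: they have few short paths, and every detour from a shortest path is long. What remains is a property of set systems that does not mention graphs, and for this reason it can be made explicit. Our families for cographic and regular matroids are still non-explicit, and we do not know how to construct them in polynomial time.

\end{document}
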